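# The weak mass oscillation properties are automatically strong: a short proof of the Drago–Murro theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drago and Murro construct a quasi-free state of the Dirac field on any globally hyperbolic spacetime with their modified weak mass oscillation property. Their argument handles a possibly unbounded symmetric operator through the Friedrichs extension of its square. We show that this operator is always bounded, using only the divergence theorem and Plancherel's theorem in the mass. This gives a short proof of their theorem, under a weaker hypothesis and without unbounded operators. The same estimate shows that the weak and strong mass oscillation properties of Finster and Reintjes are equivalent. We also give a short proof of a stronger form of the Rindler example.

## 1. Setting

Let $M$ be a globally hyperbolic spin spacetime and $D=i\gamma^\mu\nabla_\mu$ its Dirac operator. Write $\langle\cdot,\cdot\rangle$ for the indefinite Hermitian fibre product on spinors, antilinear in the first entry. On a smooth spacelike Cauchy surface $\Sigma$ with future unit normal $\nu$, the product $\langle\cdot,\gamma(\nu)\,\cdot\rangle$ is positive definite and defines an $L^2$ norm $\|\cdot\|_\Sigma$.

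We use the standard facts on which the definitions already rest [BS, BGP, Di].

* $M$ is foliated by smooth spacelike Cauchy surfaces $\Sigma_t$, $t\in\mathbb R$. For compact $K$, the set $J(K)=J^+(K)\cup J^-(K)$ meets each Cauchy surface, and each slab $M_r=\{|t|\le r\}$, in a compact set.
* Let $b$ be a smooth real function. The equation $DF=bF$, with smooth Cauchy data of compact support $K$, has a unique smooth solution. It is supported in $J(K)$, it depends smoothly on parameters, and its norm $\|F\|=\|F\|_\Sigma$ is independent of $\Sigma$.
* For any smooth spinor field $F$, the current $j^\mu=\langle F,\gamma^\mu F\rangle$ satisfies
$$\operatorname{div}j=i\langle DF,F\rangle-i\langle F,DF\rangle. \tag{1}$$

**Families.** Fix a mass $\alpha$ in an open interval $I\subset\mathbb R\setminus\{0\}$. A *family* $\Psi=(\Psi_\beta)_{\beta\in I}$ consists of solutions of $D\Psi_\beta=\beta\Psi_\beta$ whose Cauchy data are smooth and compactly supported in $\Sigma\times I$. Put
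$$\|\Psi\|^2=\int_I\|\Psi_\beta\|^2d\beta,\qquad \mathfrak p\Psi=\int_I\Psi_\beta\,d\beta,\qquad N(\Psi,\Phi)=\int_M\langle\mathfrak p\Psi,\mathfrak p\Phi\rangle .$$
As in [DM, (2.2)], $N(\Psi,\Phi)$ *exists* if its integrand lies in $L^1(M)$. Any condition on $N$ includes the existence of the integrals that appear in it.

**Møller maps.** Let $\mathrm{Sol}$ be the space of smooth solutions of mass $\alpha$ with compactly supported data. Let $\mathcal H$ be its completion, with scalar product $(\cdot|\cdot)$.

Fix Cauchy surfaces $\Sigma_-$ and $\Sigma_+$, the second in the future of the first. Fix a smooth $\theta:M\to[0,1]$ equal to $0$ in the past of $\Sigma_-$ and to $1$ in the future of $\Sigma_+$. For $\psi\in\mathrm{Sol}$, evolve $\psi|_{\Sigma_-}$ to $\Sigma_+$ with the mass function $\alpha+(\beta-\alpha)\theta$. Let $R_\beta\psi$ be the solution of mass $\beta$ with the resulting data on $\Sigma_+$.

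Conservation of the norm gives $\|R_\beta\psi\|=\|\psi\|$. So each $m\in C_c^\infty(I)$ defines a linear map from $\mathrm{Sol}$ to families:
$$(L_m\psi)_\beta=m(\beta)R_\beta\psi,\qquad \|L_m\psi\|=\|m\|_{L^2}\|\psi\|. \tag{2}$$

The *modified weak mass oscillation property* (mWMOP) [DM, Definition 4.1] is the condition
$$|N(L_m\psi,L_m\phi)|\le C(m,\psi)\,\|\phi\|\qquad\text{for all }m\text{ and all }\psi,\phi\in\mathrm{Sol}.$$
The *modified strong* property (mSMOP) asks for this with $C(m,\psi)=C(m)\|\psi\|$.

**The field algebra.** This is the unital $*$-algebra generated by symbols $B(\psi)$, linear in $\psi\in\mathrm{Sol}$, subject to
$$\{B(\psi),B(\phi)\}=0,\qquad \{B(\psi)^*,B(\phi)\}=(\psi|\phi)\,1. \tag{3}$$
In the self-dual notation of [DM], $B(\psi)$ and $B(\psi)^*$ are the spinor and cospinor generators.

## 2. Known results and what is new

Finster and Reintjes [FR] introduced the weak and strong mass oscillation properties, recalled in Section 4. Under the strong one they constructed the fermionic projector at a fixed mass.

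The main result of Drago and Murro [DM, Theorems 4.4 and 4.5] is that the mWMOP suffices to construct a state. They define a symmetric operator $\mathfrak s$ on $\mathrm{Sol}$ by
$$(\mathfrak s\psi|\phi)=N(L_m\psi,L_m\phi),\qquad\psi,\phi\in\mathrm{Sol}, \tag{4}$$
and distinguish two cases.

* Under the mSMOP, $\mathfrak s$ is bounded, and its positive spectral projection gives a quasi-free state by Araki's theorem [Ar].
* Under the mWMOP, they follow [FR, §3]. They take the Friedrichs extension of $\mathfrak s^2$, with spectral measure $\mu$, and obtain the state from
$$\Pi=\frac12\int(\mathfrak s+\lambda^{1/2})\,\lambda^{-1/2}\,d\mu_\lambda . \tag{5}$$

The integrand in (5) is undefined at $\lambda=0$, so we integrate over $\lambda>0$.

I know of no other proof of this result. The book [FKT, Chapter 15] still treats the weak and strong properties separately. Bounded signature operators have been obtained in particular geometries by explicit analysis of the solutions [FR, FMR1, FRö, DFMR, FK].

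We prove the following statement, which contains both theorems.

**Theorem 1.** *Fix $m\in C_c^\infty(I)$. Assume only that $N(L_m\psi,L_m\phi)$ exists for all $\psi,\phi\in\mathrm{Sol}$, as it does under the mWMOP or the mSMOP. Then:*

1. *There is a unique self-adjoint operator $\mathfrak s$ on $\mathcal H$ satisfying (4). It is bounded, with $\|\mathfrak s\|\le2\pi\|m\|_{L^2}^2$.*
2. *The operator (5) is the orthogonal projection $\mathbf 1_{(0,\infty)}(\mathfrak s)$.*
3. *The field algebra has a pure quasi-free state $\omega$ with*
$$\omega\big(B(\psi)^*B(\phi)\big)=(\psi|\Pi\phi),\qquad \omega\big(B(\psi)B(\phi)\big)=0.$$

*In particular, the mWMOP and the mSMOP are equivalent.*

The new ingredient is Lemma 2, and Section 3 contains the entire proof. Sections 4 and 5 give two further results: the unmodified weak and strong properties are equivalent, and Rindler spacetime has the mSMOP but neither unmodified property. No result of [DM] or [FR] is assumed. The separate conditional statement about the Hadamard property [DM, Theorem 4.7] is not treated here.

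## 3. Proof of Theorem 1

**Lemma 2.** *On every globally hyperbolic spacetime, whenever $N(\Psi,\Phi)$ exists,*
$$|N(\Psi,\Phi)|\le2\pi\,\|\Psi\|\,\|\Phi\|.$$

*Proof.* Define $N_r$ like $N$, but integrate only over the slab $M_r$. This is a Hermitian form on the space of all families. For $\tau\in\mathbb R$ put
$$F_\tau=\int_Ie^{i\beta\tau}\Psi_\beta\,d\beta .$$
Then $F_0=\mathfrak p\Psi$ and $DF_\tau=-i\partial_\tau F_\tau$. By (1), the current of $F_\tau$ has divergence $-\partial_\tau\langle F_\tau,F_\tau\rangle$. Within $M_r$ all the $F_\tau$ are supported in one compact set, so the divergence theorem gives
$$-\frac{d}{d\tau}\int_{M_r}\langle F_\tau,F_\tau\rangle=\|F_\tau\|_{\Sigma_r}^2-\|F_\tau\|^2_{\Sigma_{-r}} .$$
One integration by parts in $\beta$ shows that $F_\tau\to0$ uniformly on that compact set as $\tau\to\infty$. Integrating over $\tau>0$ therefore yields
$$N_r(\Psi,\Psi)=\int_0^\infty\|F_\tau\|_{\Sigma_r}^2\,d\tau-\int_0^\infty\|F_\tau\|_{\Sigma_{-r}}^2\,d\tau . \tag{6}$$

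Apply Plancherel's theorem at each point of $\Sigma_t$, and then use conservation of the norm. For every $t$ this gives
$$\int_{\mathbb R}\|F_\tau\|^2_{\Sigma_t}\,d\tau=2\pi\int_I\|\Psi_\beta\|_{\Sigma_t}^2\,d\beta=2\pi\|\Psi\|^2 .$$
So (6) is a difference of two numbers in $[0,2\pi\|\Psi\|^2]$, and $|N_r(\Psi,\Psi)|\le2\pi\|\Psi\|^2$.

For $\Psi,\Phi$ of norm one, polarization now gives
$$4\operatorname{Re}N_r(\Psi,\Phi)\le2\pi\big(\|\Psi+\Phi\|^2+\|\Psi-\Phi\|^2\big)=8\pi .$$
Multiplying $\Phi$ by a phase, we get $|N_r(\Psi,\Phi)|\le2\pi$. Let $r\to\infty$ and use dominated convergence. ∎

*Proof of Theorem 1.*

**Part 1.** By Lemma 2 and (2), the right side of (4) is a Hermitian form bounded by $2\pi\|m\|_{L^2}^2\|\psi\|\|\phi\|$. This is the mSMOP inequality. The form extends continuously to $\mathcal H$, where the Riesz theorem represents it by a bounded self-adjoint operator $\mathfrak s$. Uniqueness follows because $\mathrm{Sol}$ is dense.

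**Part 2.** Since $\mathfrak s$ is bounded and self-adjoint, $\mu$ is the spectral measure of the ordinary square $\mathfrak s^2$. The part of (5) over $\lambda>\varepsilon^2$ is the function
$$x\longmapsto\frac{x+|x|}{2|x|}\,\mathbf 1_{\{|x|>\varepsilon\}}=\mathbf 1_{(\varepsilon,\infty)}(x)$$
applied to $\mathfrak s$. It converges strongly to $\mathbf 1_{(0,\infty)}(\mathfrak s)$ as $\varepsilon\downarrow0$.

**Part 3.** This is the usual particle–antiparticle construction, and it works for any orthogonal projection. Take the fermionic Fock space over $\Pi\mathcal H\oplus\overline{(1-\Pi)\mathcal H}$, where the bar denotes the conjugate Hilbert space. Represent
$$B(\psi)\longmapsto a^*(\Pi\psi)+a\big(\overline{(1-\Pi)\psi}\big).$$
The anticommutation relations of $a$ and $a^*$ give (3). The vacuum expectation has the stated two-point functions, and it is quasi-free by Wick's rule.

Since $\mathrm{Sol}$ is dense and $\|a(f)\|=\|f\|$, the norm closure of the represented algebra contains all creation and annihilation operators. These act irreducibly on Fock space [BR, §5.2.1], so the state is pure. ∎

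**Remarks.**

(a) If the Heaviside function is given the value $1$ at $0$, add the projection onto $\ker\mathfrak s$ to $\Pi$. Part 3 is unchanged.

(b) The constant $2\pi$ in Lemma 2 is optimal. On flat $\mathbb R\times\mathbb T^3$ with periodic spinors, take $\Psi_\beta=m(\beta)e^{-i\beta t}e$, where $e$ is constant and $\gamma^0e=e$. Plancherel's theorem gives $N(\Psi,\Psi)=2\pi\|\Psi\|^2$.

## 4. The unmodified properties are also equivalent

Put $(T\Psi)_\beta=\beta\Psi_\beta$. The *weak mass oscillation property* (WMOP) of [FR] requires, for all families, a bound $|N(\Psi,\Phi)|\le C(\Psi)\|\Phi\|$ together with
$$N(T\Psi,\Phi)=N(\Psi,T\Phi). \tag{7}$$
The *strong* property (SMOP) requires
$$|N(\Psi,\Phi)|\le C\int_I\|\Psi_\beta\|\,\|\Phi_\beta\|\,d\beta . \tag{8}$$

Finster and Reintjes proved that (8) is equivalent to (7) together with boundedness of $N$ [FR, Theorem 4.2]. Lemma 2 makes the boundedness automatic. For completeness we give a direct proof of the resulting statement.

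**Theorem 3.** *Suppose $N$ exists on all pairs of families. Then (7), the WMOP and the SMOP are equivalent. When they hold, (8) holds with $C=2\pi$.*

*Proof.* By Lemma 2, the WMOP is equivalent to (7).

Assume (7). Then $N(w\Psi,\Phi)=N(\Psi,w\Phi)$ for every real polynomial $w(\beta)$. By Lemma 2 and uniform approximation on the compact mass supports, the same holds for every real $w\in C^\infty(I)$. For $\varepsilon>0$ choose
$$w(\beta)=\left(\frac{\|\Phi_\beta\|^2+\varepsilon}{\|\Psi_\beta\|^2+\varepsilon}\right)^{1/4}.$$
Then
$$|N(\Psi,\Phi)|=|N(w\Psi,w^{-1}\Phi)|\le2\pi\|w\Psi\|\,\|w^{-1}\Phi\| .$$
Here $\|w\Psi\|^2\le\int\|\Psi_\beta\|(\|\Phi_\beta\|^2+\varepsilon)^{1/2}d\beta$, and symmetrically for $w^{-1}\Phi$. Letting $\varepsilon\downarrow0$ gives (8) with $C=2\pi$.

Conversely, assume (8). We follow the argument of [FR]. Choose finitely many smooth $\eta_l\ge0$ that sum to $1$ on the mass support of $\Psi$, with each $\eta_l$ supported within $\delta$ of a point $\beta_l$. The difference of the two sides of (7) is
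$$\sum_l\Big[N\big((T-\beta_l)\eta_l\Psi,\Phi\big)-N\big(\eta_l\Psi,(T-\beta_l)\Phi\big)\Big].$$
By (8), its modulus is at most $2C\delta\int\|\Psi_\beta\|\|\Phi_\beta\|\,d\beta$. Let $\delta\downarrow0$. ∎

The proof applies unchanged to the smaller domains allowed in [FR], since these are stable under multiplication by smooth functions of the mass.

## 5. Rindler spacetime

Use Minkowski coordinates $(t,\mathbf x)=(t,x,y)$ with $y\in\mathbb R^2$, and let $W=\{x>|t|\}$. Proposition 5.1 of [DM] states that $W$ has the mWMOP but neither the WMOP nor the SMOP. We prove a stronger statement.

**Theorem 4.** *Rindler spacetime $W$ has the mSMOP, but neither the WMOP nor the SMOP.*

*Proof.* By Theorems 1 and 3, it suffices to show that $N$ always exists and that (7) fails.

A family $\Psi$ on $W$ has compactly supported data on $\{t=0,\ x>0\}$. Extend the data by zero and solve on all of Minkowski space. Put $F=\mathfrak p\Psi$.

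**Step 1: $F$ is a Schwartz function on $\mathbb R^4$, so $N$ exists.** Let $h=\gamma^0(\boldsymbol\gamma\cdot k+\beta)$ and $\Omega=(|k|^2+\beta^2)^{1/2}$, so that $h^2=\Omega^2$. The spatial Fourier transform of $\Psi_\beta$ is
$$\widehat\Psi_\beta(t,k)=\sum_\pm e^{\mp i\Omega t}A_\pm(k,\beta),\qquad A_\pm=\tfrac12(1\pm h/\Omega)\,\widehat\Psi_\beta(0,k).$$
The $A_\pm$ are Schwartz functions of $(k,\beta)$, and they vanish for $\beta$ outside a compact subset of $I$. In the mass integral, substitute $E=\pm\Omega$ for $\beta$. This gives
$$F(t,\mathbf x)=\frac1{(2\pi)^3}\iint e^{i(k\cdot\mathbf x-Et)}\,\Big|\frac E\beta\Big|\,A_{\operatorname{sgn}E}(k,\beta)\,dE\,dk, \tag{9}$$
where now $\beta=\operatorname{sgn}(\alpha)\sqrt{E^2-|k|^2}$ and the amplitude is extended by zero.

On the support of the amplitude, $|\beta|$ stays in a compact subset of $(0,\infty)$. Hence $|E|\le|k|+C$ there, and all derivatives of $\beta(E,k)$ grow at most polynomially. The amplitude is therefore a Schwartz function, and so is $F$.

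**Step 2: (7) fails.** Choose data $\Psi_\beta(0,\cdot)=m(\beta)f$, where $\int m=1$ and $f\in C_c^\infty(\{x>0\},\mathbb C^4)$. Then $F(0,\cdot)=f$. Let $P=\frac12(1-\gamma^0\gamma^1)$, an orthogonal projection of rank two on $\mathbb C^4$, and choose $f$ with $Pf\ne0$.

Use the null coordinates $u=x-t$ and $v=x+t$. The current of $F$ has $u$-component
$$j^u=j^1-j^0=-2|PF|^2 .$$

Suppose that (7) holds on $W$. By translation it holds on every wedge $W_{c,d}=\{u>-c,\ v>-d\}$. For $c,d\ge0$ this wedge is causally convex and contains $W$, so $\Psi$ restricts to a family on it. Since $DF=\mathfrak pT\Psi$, equations (7) and (1) give
$$0=\int_{W_{c,d}}\operatorname{div}j\;du\,dv\,dy=2\int_{u=-c,\ v>-d}|PF|^2\,dv\,dy-\int_{v=-d,\ u>-c}j^v\,du\,dy .$$
As $d\to\infty$, the last integral tends to zero by Step 1. Hence $PF=0$ on $\{u=-c\}$ for every $c\ge0$, that is, on $\{u\le0\}$.

Let $(\xi,\eta,k_y)$ be the momenta dual to $(u,v,y)$. By (9), the Fourier transform of $F$ is supported where $-4\xi\eta-|k_y|^2=\beta^2$ lies in a compact subset of $(0,\infty)$. For fixed $(\eta,k_y)$, this confines $\xi$ to a bounded set.

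The partial Fourier transform of $PF$ in $(v,y)$ is therefore an entire function of $u$. It vanishes for $u\le0$, so it vanishes identically. This contradicts $PF(0,\cdot)=Pf\ne0$. ∎

The unbounded Rindler signature operator of [FMR2] is a different operator: it is defined at a single mass, without mass integration.

## 6. Comparison with the earlier proof, and credit

| Step | In [DM] | Here |
|---|---|---|
| Cases | Strong and weak, treated separately | One case |
| Projection in the weak case | Friedrichs extension and unbounded spectral calculus | Identity (6) and the bounded spectral theorem |
| State | Araki's theorem | Fock vacuum |
| Rindler: the modified property holds | Sobolev decay estimate quoted from [FMR1] | One change of variables |
| Rindler: (7) fails | Mode computation on the horizon | Positivity of the flux and analyticity |

The new proof also closes a gap. The Friedrichs argument uses only that $\mathfrak s$ is densely defined and symmetric, and this does not make (5) a projection. A footnote in §3.3 of the arXiv version of [FR], credited there to A. Much, observes that the required commutation of the operator with the spectral measure is not automatic.

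For a concrete example, take $\mathfrak s=i\,d/dx$ on $H_0^1(0,\pi)$. The Friedrichs extension of its square is the Dirichlet Laplacian. Formula (5) sends $e_n=\sin nx$ to $\frac12(\sin nx+i\cos nx)$. Thus
$$(e_1|\Pi e_2)=-i/3,\qquad(\Pi e_1|e_2)=-2i/3,$$
and $\Pi$ is not even symmetric. A complete proof therefore needs some input from the Dirac equation. Lemma 2 supplies it, and in doing so makes the Friedrichs extension unnecessary.

The variable $\tau$ conjugate to the mass is the proper time of Fock, Stueckelberg and Feynman, and the associated five-dimensional conservation law is classical [Fo, GG]. A Plancherel argument for the mass oscillation property in Minkowski space appears in [FMR1], to which I also credit the substitution of frequency for mass used in (9). The half-line integrals in (6) are finite-time analogues of the mass decompositions computed for particular spacetimes in [FRö, DFMR, FK]. To my knowledge, the universal bound of Lemma 2 and the resulting equivalences of the weak and strong properties are new.
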